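\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\title{Scattering by a periodic array of subwavelength slits:\\ a short proof of resonant field enhancement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a perfectly conducting slab with a periodic array of slits of width $\eps$, the period being comparable to the wavelength. Lin and Zhang obtained the asymptotic expansions of its resonances and real eigenvalues, and showed that the field in the slits is of order $1/\eps$ at the resonant frequencies. We give a short, self-contained proof of these results with the same error terms. The average of the field across a slit satisfies an exact Robin condition, whose coefficient is computed from two elementary multiplier bounds. This one scalar condition locates the resonances and eigenvalues and tells them apart. It also gives the field in the slits, on the apertures and in the far zone, as well as the weaker enhancement near a Rayleigh cut-off frequency.
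\end{abstract}

\section{Introduction}

A metallic slab with openings much narrower than the wavelength can transmit a large part of an incident wave and concentrate it in the openings \cite{ebbesen}. For slits in a perfect conductor, the cause is a resonance of Fabry--P\'erot type \cite{takakura}. Lin and Zhang analyzed this effect rigorously for one slit \cite{LZ0} and for a periodic array \cite{LZ}. Their proof for the array starts from a system of two boundary integral equations and expands the periodic Green's function term by term. It then relies on an invertibility theorem of Bonnetier and Triki \cite{BT} and, for the reality of the eigenvalues, on the min-max theory of \cite{BS}. The method was extended to two slits per period in \cite{LSZ}.

The closest alternative is the Fourier matching method of Zhou and Lu \cite{ZL}, developed for finitely many slits and adapted to three-dimensional holes in \cite{LWZ}. It expands every entry of an infinite matrix and proves a contraction estimate for a submatrix, and it determines the resonances of those structures to a higher order than is sought here. Matched asymptotic expansions have also been used: see \cite{CDJT} for an error analysis for one slot, and \cite{HS,BHS} for closed formulas derived formally for slits and arrays.

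The problem is the following. The slab is $\{0<x_2<1\}$; other thicknesses are obtained by scaling. The slits are the translates of $S_\eps^{(0)}=(0,\eps)\times(0,1)$ by multiples of $(d,0)$. Let $\Omega^+$ and $\Omega^-$ be the half-planes above and below the slab, and let $\Omega_\eps$ be the exterior of the conductor. For $\kappa\in(-\pi/d,\pi/d]$, put
\[
\kappa_n=\kappa+\frac{2\pi n}{d},\qquad \zeta_n=\sqrt{k^2-\kappa_n^2},
\]
where the argument of the radicand is taken in $[-\pi/2,3\pi/2)$. If $k>|\kappa_l|$, the incident wave of order $l$ and its mirror reflection are
\[
u^i=e^{i\kappa_lx_1-i\zeta_l(x_2-1)},\qquad u^r=e^{i\kappa_lx_1+i\zeta_l(x_2-1)}.
\]
Every non-grazing plane wave incident from above has this form. In TM polarization, the total field $u$ is a weak solution, of class $H^1$ on bounded subsets of $\Omega_\eps$, of
\begin{equation}\label{pde}
\Delta u+k^2u=0\ \text{ in }\Omega_\eps,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega_\eps,\qquad u(x_1+d,x_2)=e^{i\kappa d}u(x_1,x_2).
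\end{equation}
The scattered field $u^s$ is $u-u^i-u^r$ in $\Omega^+$ and $u$ in $\Omega^-$. It is required to be outgoing:
\begin{equation}\label{rad}
u^s=\sum_{n\in\mathbf Z}u_n^\pm e^{i\kappa_nx_1\pm i\zeta_nx_2}\quad\text{in }\Omega^\pm .
\end{equation}
The homogeneous problem, with $u^i=u^r=0$, is also posed for complex $k$. We call $k$ a \emph{singular frequency} if that problem has a nonzero solution. Such a $k$ is an \emph{eigenvalue} if it is real and a \emph{resonance} if $\Im k<0$. The numbers $|\kappa_n|$ are the Rayleigh cut-off frequencies.

In this paper we reprove the main results of \cite{LZ}: the expansion of the resonances and eigenvalues (Theorem \ref{thm-res}), the field enhancement (Theorem \ref{thm-field}), and its weakening near a cut-off (Proposition \ref{prop-ray}). Two constants in the aperture formula of \cite{LZ} are corrected on the way; see Remark \ref{rmk-compare}. The even--odd splitting and the matching of modes are used as in \cite{ZL}. The limiting operator $K$ and the elimination of a rank-one term come from \cite{BT,LZ0,LZ}. Positivity of the logarithmic kernel on a short interval is classical, and so is the idea of an end correction for a narrow tube. The proof is shorter than the earlier ones for three reasons.
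\begin{enumerate}
\item[(i)] The Green's function is differentiated instead of expanded. Its derivative is a cotangent term plus an absolutely convergent series, and the resulting Lipschitz bound is all that is needed.
\item[(ii)] Every operator that occurs is a sum of a convolution, a cosine multiplier and a rank-one term. Its size and its sign can be read off from the symbols, so neither matrix entries nor a special invertibility theorem are required.
\item[(iii)] The forced and homogeneous problems reduce to the same Robin condition. Its coefficient is real for $0<k<|\kappa|$, which replaces the min-max argument.
\end{enumerate}

Section \ref{sec-bie} sets up the integral equation, and Section \ref{sec-sol} reduces it to the Robin condition. Sections \ref{sec-res} and \ref{sec-ray} treat frequencies away from and close to the cut-offs, respectively.

\section{Boundary integral formulation}\label{sec-bie}

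We fix $M>0$, keep $d$ in a fixed compact subset of $(0,\infty)$, and assume
\[
\Re k>0,\qquad |k|\le M,\qquad \eta:=\min\Big\{1,\ \min_n|\zeta_n|\Big\}>0 .
\]
The width $\eps$ is small. All constants are independent of $\eps$, $k$, $\kappa$ and $d$.

\subsection{Preliminaries}

Let $V_2=H^{1/2}(0,1)$. Its dual $V_1=\tilde H^{-1/2}(0,1)$ consists of the elements of $H^{-1/2}(\mathbf R)$ supported in $[0,1]$, with the norm of $H^{-1/2}(\mathbf R)$ \cite[Chapter 3]{McLean}. The pairing $\langle\varphi,g\rangle$ extends $\int_0^1\varphi\bar g$. For $\varphi\in V_1$ we write
\[
Q=\langle\varphi,1\rangle,\qquad \varphi_j=\langle\varphi,e_j\rangle,\qquad e_j(X)=\sqrt2\cos j\pi X\quad(j\ge1).
\]
The cosines form an orthogonal basis of both $L^2(0,1)$ and $H^1(0,1)$. By interpolation, $V_2$ is the space of cosine series with square-summable coefficients for the weight $1+j$, and by duality $\|\varphi\|_{V_1}^2\asymp|Q|^2+\sum_j|\varphi_j|^2/j$. This and Plancherel's theorem give, for a sequence $(a_j)$ and for $R\in L^1(\mathbf R)$,
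\begin{equation}\label{mult}
\Big\|\sum_{j\ge1}a_j\varphi_je_j\Big\|_{V_2}\le C\sup_j j|a_j|\;\|\varphi\|_{V_1},\qquad
\|R*\varphi\|_{V_2}\le C\sup_\xi(1+|\xi|)|\hat R(\xi)|\;\|\varphi\|_{V_1}.
\end{equation}

\subsection{The equation on the aperture}

Write $u=u_++u_-$, where $u_\pm(x)=\frac12\big(u(x_1,x_2)\pm u(x_1,1-x_2)\big)$. Then $u$ solves \eqref{pde}--\eqref{rad} exactly when each $u_\pm$ solves \eqref{pde} and $u_\pm-u^0$ is outgoing in $\Omega^+$, where $u^0=\frac12(u^i+u^r)$. We call this the even or the odd problem. We treat one parity at a time and mostly omit it from the notation.

For $y$ on the face of the slab that bounds the half-plane containing $x$, the Neumann Green's function of that half-plane is
\[
g^e(x,y)=-\frac id\sum_n\frac{e^{i\kappa_n(x_1-y_1)+i\zeta_n|x_2-y_2|}}{\zeta_n}.
\]
Its boundary values define
\[
G(t)=-\frac id\sum_n\frac{e^{i\kappa_nt}}{\zeta_n},\qquad (T^e\varphi)(X)=\int_0^1G(\eps(X-Y))\varphi(Y)\,dY .
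\]
Let $f(X)=u^0(\eps X,1)$. Thus $f=e^{i\kappa_l\eps X}$ for the forced problem and $f=0$ for the homogeneous one. For the slit, put
\begin{gather*}
w_+(x_2)=\cos k(x_2-\tfrac12),\qquad w_-(x_2)=\sin k(x_2-\tfrac12),\\
\mu_j=\sqrt{(j\pi)^2-(k\eps)^2},\qquad \lambda_j=\frac1{\mu_j}\,\frac{1\pm e^{-\mu_j/\eps}}{1\mp e^{-\mu_j/\eps}} .
\end{gather*}
Uniformly in $j\ge1$, we have $\Re\mu_j\ge3j$ and $j\pi\lambda_j=1+O(\eps^2)$.

\begin{lem}\label{lem-rep}
The solutions of the even or odd problem are given by
\begin{align}
u_\pm(x)&=u^0(x)+\int_0^1g^e(x,(\eps Y,1))\varphi(Y)\,dY &&\text{in }\Omega^+,\label{out}\\
u_\pm(x)&=v(x_2)+\sum_{j\ge1}\frac{\varphi_j}{\mu_j}\,
\frac{e^{-\mu_j(1-x_2)/\eps}\pm e^{-\mu_jx_2/\eps}}{1\mp e^{-\mu_j/\eps}}\,e_j(x_1/\eps) &&\text{in }S_\eps^{(0)},\label{in}
\end{align}
where $v$ is a multiple of $w_\pm$ and $\varphi\in V_1$ satisfies
\begin{equation}\label{bie}
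f+T^e\varphi=v(1)+\sum_{j\ge1}\lambda_j\varphi_je_j,\qquad Q=\eps v'(1).
\end{equation}
\end{lem}

\begin{proof}
Given a solution, let $\varphi(X)=\eps\,\partial_2u_\pm(\eps X,1)\in V_1$. On the rest of the upper face $\partial_2u_\pm=0$, and $\partial_2u^0=0$ on the whole line $x_2=1$. Separation of variables therefore gives \eqref{out}, \eqref{in} and $Q=\eps v'(1)$. The first equation in \eqref{bie} says that the two traces on the aperture agree. Conversely, for $\varphi\in V_1$ both series have locally finite energy. By \eqref{bie} they have the same trace and the same normal derivative on the aperture. Extended by parity and quasi-periodicity, they form a weak solution.
\end{proof}

Note that $v$ is the average of $u_\pm$ across the slit. Since $|\varphi_j|\le C\sqrt j\,\|\varphi\|_{V_1}$, formula \eqref{in} gives
\begin{equation}\label{evan}
|u_\pm(x)-v(x_2)|\le C\|\varphi\|_{V_1}\,e^{-3s/\eps}\qquad\text{if }s:=\min\{x_2,1-x_2\}\ge\eps .
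\end{equation}

\section{Solution to the scattering problem}\label{sec-sol}

\subsection{Asymptotic expansion of the boundary integral operator}

We keep the notation of \cite{LZ}:
\begin{equation}\label{gamma}
\bar\beta_e(k)=\frac1\pi\ln\frac{2\pi}d-\frac i{d\zeta_0}+\sum_{n\ne0}\Big(\frac1{2\pi|n|}-\frac i{d\zeta_n}\Big),\qquad
\gamma(k)=\bar\beta_e(k)+\frac{2\ln2}\pi .
\end{equation}
For large $|n|$ we have $\zeta_n=i|\kappa_n|(1+O(n^{-2}))$. The terms of the series are thus $O(n^{-2})$, and $\gamma=O(1/\eta)$.

\begin{lem}\label{lem-G}
For $|t|\le d/2$,
\[
G(t)=\frac1\pi\ln|t|+\bar\beta_e+r(t),\qquad\text{where } r(0)=0\text{ and }|r'|\le C/\eta .
\]
\end{lem}

\begin{proof}
Let $\Lambda(t)=\frac1\pi\ln|2\sin(\pi t/d)|=-\sum_{n\ne0}e^{2\pi int/d}/(2\pi|n|)$. In the sense of distributions,
\[
G'(t)-e^{i\kappa t}\Lambda'(t)=\frac1d\sum_n\Big(\frac{\kappa_n}{\zeta_n}+i\sgn n\Big)e^{i\kappa_nt}.
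\]
The coefficients are $O(n^{-2})$, apart from a bounded number that are $O(1/\eta)$. Hence the sum is $O(1/\eta)$. Moreover, $e^{i\kappa t}\Lambda'(t)=e^{i\kappa t}d^{-1}\cot(\pi t/d)$ differs from $1/(\pi t)$ by a bounded function, both being principal values. So $G(t)-\frac1\pi\ln|t|$ is Lipschitz with constant $C/\eta$.

To find its value at $0$, note that $e^{i\kappa t}\Lambda(t)-\frac1\pi\ln|t|$ tends to the first term of $\bar\beta_e$ as $t\to0$. The difference $G-e^{i\kappa t}\Lambda$ is an absolutely convergent Fourier series whose coefficients are the remaining terms of $\bar\beta_e$.
\end{proof}

Let $S$ and $K$ be the integral operators on $(0,1)$ with kernels $\frac1\pi\ln|X-Y|$ and
\[
\frac1\pi\Big[\ln|X-Y|+\ln\Big|\sin\frac{\pi(X-Y)}2\Big|+\ln\Big|\sin\frac{\pi(X+Y)}2\Big|\Big],
\]
respectively. The Fourier series of $\Lambda$, taken with $d=2$, shows that
\begin{equation}\label{K}
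K\varphi=S\varphi-\frac{2\ln2}\pi Q-\sum_{j\ge1}\frac{\varphi_j}{j\pi}e_j .
\end{equation}
Define $K_\eps$ by
\begin{equation}\label{Keps}
T^e\varphi-\sum_{j\ge1}\lambda_j\varphi_je_j=\Big(\frac1\pi\ln\eps+\gamma\Big)Q+K_\eps\varphi .
\end{equation}

\begin{lem}\label{lem-K}
The operator $K:V_1\to V_2$ is bounded and invertible, and $\alpha:=\langle K^{-1}1,1\rangle<0$. Furthermore, $\|K_\eps-K\|\le C\eps/\eta$.
\end{lem}

\begin{proof}
As $|X-Y|\le1$, the operator $-\pi S$ is convolution with $L(t)=\max\{-\ln|t|,0\}$. An integration by parts gives
\[
\hat L(\xi)=\frac2\xi\int_0^\xi\frac{\sin t}t\,dt\asymp\frac1{1+|\xi|},
\]
because $\hat L$ is continuous, positive and asymptotic to $\pi/|\xi|$. Thus $K$ is bounded by \eqref{mult}. By \eqref{K} and Plancherel's theorem,
\[
-\langle\varphi,K\varphi\rangle\ge-\langle\varphi,S\varphi\rangle\ge c\|\varphi\|_{V_1}^2 .
\]
The Lax--Milgram lemma gives the inverse, and the choice $\varphi=K^{-1}1$ gives $\alpha<0$.

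Let $R(t)=\chi(t)r(\eps t)$, where $\chi\in C_c^\infty(-2,2)$ is fixed and equals $1$ on $[-1,1]$. By Lemma \ref{lem-G}, both $R$ and $R'$ are $O(\eps/\eta)$, so $(1+|\xi|)|\hat R(\xi)|\le C\eps/\eta$. The same lemma gives
\begin{equation}\label{Te}
T^e\varphi=\Big(\frac1\pi\ln\eps+\bar\beta_e\Big)Q+S\varphi+R*\varphi .
\end{equation}
Hence $(K_\eps-K)\varphi=R*\varphi+\sum_j\big(\frac1{j\pi}-\lambda_j\big)\varphi_je_j$, and \eqref{mult} finishes the proof.
\end{proof}

\subsection{Reduction to a Robin condition}

\begin{prop}\label{prop-robin}
Suppose that $\eps/\eta$ is sufficiently small. For each parity there are numbers
\begin{equation}\label{Z}
Z=\frac1\pi\ln\eps+\gamma(k)+\frac1\alpha+O(\eps/\eta),\qquad
F=\begin{cases}1+O(\eps)&\text{(forced problem)},\\ 0&\text{(homogeneous problem)},\end{cases}
\end{equation}
such that $u_\pm\mapsto v$ is a bijection from the solutions of the even or odd problem onto the multiples $v$ of $w_\pm$ that satisfy
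\begin{equation}\label{robin}
v(1)-\eps Z\,v'(1)=F .
\end{equation}
The corresponding density has $Q=\eps v'(1)$ and
\begin{equation}\label{phi}
\varphi=\frac Q\alpha K^{-1}1+O\big((1+|Q|)\,\eps/\eta\big)\quad\text{in }V_1 .
\end{equation}
The coefficient $Z$ is the same for the forced and homogeneous problems. It is holomorphic in $k$ wherever all the $\zeta_n$ are, and it is real for $0<k<|\kappa|$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-K} and a Neumann series, $K_\eps^{-1}=K^{-1}+O(\eps/\eta)$. In particular $\alpha_\eps:=\langle K_\eps^{-1}1,1\rangle=\alpha+O(\eps/\eta)$ is nonzero. Define
\[
Z=\frac1\pi\ln\eps+\gamma+\frac1{\alpha_\eps},\qquad F=\frac{\langle K_\eps^{-1}f,1\rangle}{\alpha_\eps}.
\]
Then \eqref{Z} holds, since $f=1+O(\eps)$ in $V_2$ for the forced problem.

Given $v$, put $b=v(1)-(\frac1\pi\ln\eps+\gamma)\,\eps v'(1)$. By \eqref{Keps}, the equations \eqref{bie} read
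\[
\varphi=K_\eps^{-1}(b-f),\qquad \langle\varphi,1\rangle=\eps v'(1).
\]
The first determines $\varphi$. The second then becomes $\alpha_\eps(b-F)=\eps v'(1)$, which is \eqref{robin}. When it holds, $\varphi=(Q/\alpha_\eps)K_\eps^{-1}1+K_\eps^{-1}(F-f)$, and \eqref{phi} follows.

The operator $K_\eps$ is locally bounded in $k$. On the dense subspace $C_c^\infty(0,1)$, its form is a locally uniformly convergent series of holomorphic functions of $k$. Therefore $K_\eps$, and with it $Z$, is holomorphic. Finally, if $0<k<|\kappa|$, every $\zeta_n$ is imaginary. Then $G(-t)=\overline{G(t)}$, and $\gamma$ and the $\lambda_j$ are real. So $\langle\varphi,K_\eps\varphi\rangle$ is real for every $\varphi$, and taking $\varphi=K_\eps^{-1}1$ shows that $\alpha_\eps$ is real.
\end{proof}

\section{Resonances and eigenvalues away from Rayleigh cut-off frequencies}\label{sec-res}

Fix $\delta>0$ and let
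\[
D_{\kappa,\delta,M}=\big\{k:\ \Re k>0,\ |k|\le M,\ \big|k-|\kappa_n|\big|\ge\delta\text{ for all }n\big\}.
\]
On this set $\eta\ge\min\{1,\delta\}$. In this section constants may depend on $\delta$, and we apply Section \ref{sec-sol} with $M+1$ in place of $M$.

\subsection{Asymptotic expansions of resonances and eigenvalues}

\begin{thm}\label{thm-res}
There is $\rho>0$ such that the following statements hold for all sufficiently small $\eps$.
\begin{enumerate}
\item[(a)] Every singular frequency in $D_{\kappa,\delta,M}$ is within $O(\eps|\ln\eps|)$ of $m\pi$ for some integer $m\ge1$.
\item[(b)] If $m\pi\in D_{\kappa,\delta,M}$, the disc $|k-m\pi|<\rho$ contains exactly one singular frequency $k_m$. Its mode is unique up to a factor, and
\begin{equation}\label{km}
k_m=m\pi+2m\pi\Big[\frac1\pi\eps\ln\eps+\Big(\frac1\alpha+\gamma(m\pi)\Big)\eps\Big]+O(\eps^2\ln^2\eps).
\end{equation}
\item[(c)] If $m\pi<|\kappa|$, then $k_m$ is an eigenvalue and its mode decays exponentially away from the slab. If $m\pi>|\kappa|$, then $k_m$ is a resonance and $-\Im k_m\asymp\eps$.
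\end{enumerate}
\end{thm}

\begin{proof}
(a) By \eqref{robin} with $F=0$ and $Z=O(|\ln\eps|)$, either $\cos(k/2)$ or $k^{-1}\sin(k/2)$ is $O(\eps|\ln\eps|)$ at a singular frequency. The zeros of these entire functions are simple, and they are the nonzero multiples of $\pi$.

(b) We have $|(m\pi)^2-\kappa_n^2|\ge\pi\delta$ for all $n$. Choose $\rho<\min\{\delta,1\}/2$ so small that $|\Re(k^2-\kappa_n^2)|\ge\delta$ for $|k-m\pi|\le2\rho$. On that disc $\gamma$ and $Z$ are holomorphic, and $\gamma$ is bounded.

Call the parity with $w(1)=0$ at $k=m\pi$ \emph{resonant}. It is the even one for odd $m$ and the odd one for even $m$. For the other parity, $|w(1)|$ is bounded below on the disc, so \eqref{robin} has the unique solution
\begin{equation}\label{nonres}
v=F\,\big(1+O(\eps|\ln\eps|)\big)\,w/w(1).
\end{equation}
That parity contributes no singular frequency. For the resonant parity, $w'(1)\neq0$ and $kw(1)/w'(1)=\tan\frac{k-m\pi}2$. Thus $v=Qw/(\eps w'(1))$, and \eqref{robin} becomes
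\begin{equation}\label{Phi}
\Phi(k)\,Q=\eps kF,\qquad \Phi(k):=\tan\frac{k-m\pi}2-\eps kZ(k).
\end{equation}
Since $\eps kZ=O(\eps|\ln\eps|)$, Rouch\'e's theorem gives exactly one zero $k_m$ of $\Phi$ in $|k-m\pi|<\rho$, and $k_m=m\pi+O(\eps|\ln\eps|)$.

Let $\hat k_m$ be the right side of \eqref{km} without the remainder. By Cauchy's estimate, $\gamma'$ is bounded for $|k-m\pi|\le\rho$. Hence \eqref{Z} gives
\begin{equation}\label{lin}
\Phi(k)=\tfrac12(k-\hat k_m)+O(\eps^2\ln^2\eps)\qquad\text{for }k=m\pi+O(\eps|\ln\eps|).
\end{equation}
Putting $k=k_m$ proves \eqref{km}.

(c) If $m\pi<|\kappa|$, then $\Phi$ is real on $[m\pi-\rho,m\pi+\rho]$ and has opposite signs at the endpoints. Its only zero is therefore real, and all the terms in \eqref{rad} are evanescent. If $m\pi>|\kappa|$, then
\begin{equation}\label{img}
\Im\gamma(m\pi)=-\frac1d\sum_{|\kappa_n|<m\pi}\frac1{\zeta_n(m\pi)}\le-\frac1{dM},
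\end{equation}
and the assertion follows from \eqref{km}.
\end{proof}

\begin{rmk}
Apply (b) and (c) with $\delta/2$ and $M+1$. Together with (a), they show that the $k_m$ exhaust the singular frequencies in $D_{\kappa,\delta,M}$. In particular, this set contains no embedded eigenvalue, that is, no eigenvalue larger than $|\kappa|$.
\end{rmk}

\subsection{Field enhancement at resonant frequencies}

Let $h=SK^{-1}1$, that is, $h(X)=\frac1\pi\int_0^1\ln|X-Y|\,(K^{-1}1)(Y)\,dY$. In the next theorem and its proof, $\gamma$ and $\bar\beta_e$ are evaluated at $m\pi$.

\begin{thm}\label{thm-field}
Let $m\pi\in D_{\kappa,\delta,M}$, $|\kappa_l|<m\pi$ and $k=\Re k_m$. For small $\eps$, the problem \eqref{pde}--\eqref{rad} has a unique solution, with the following expansions.
\begin{enumerate}
\item[(a)] In the slit, let $s=\min\{x_2,1-x_2\}\ge\eps$. For odd $m$,
\[
u=-\Big(\frac1\eps+O(\ln^2\eps)\Big)\frac{i\cos k(x_2-\frac12)}{\Im\gamma\cdot k\sin(k/2)}+\frac{\sin k(x_2-\frac12)}{\sin(k/2)}+O\big(\eps|\ln\eps|+e^{-3s/\eps}\big),
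\]
and for even $m$,
\[
u=\Big(\frac1\eps+O(\ln^2\eps)\Big)\frac{i\sin k(x_2-\frac12)}{\Im\gamma\cdot k\cos(k/2)}+\frac{\cos k(x_2-\frac12)}{\cos(k/2)}+O\big(\eps|\ln\eps|+e^{-3s/\eps}\big).
\]
The terms $O(\ln^2\eps)$ do not depend on $x$.
\item[(b)] On the apertures, with remainders in $V_2$,
\[
u(\eps X,1)=U(X)+2+O(\eps|\ln\eps|^3),\qquad u(\eps X,0)=(-1)^{m+1}U(X)+O(\eps|\ln\eps|^3),
\]
where
\[
U(X)=\frac i{\Im\gamma}\Big[\frac1\pi\ln\eps+\bar\beta_e+\frac{h(X)}\alpha\Big].
\]
\item[(c)] In the far zones,
\begin{align*}
u^s(x)&=\frac i{\Im\gamma}\,g^e(x,(0,1))+O(\eps\ln^2\eps)&&\text{for }x_2\ge2,\\
u^s(x)&=(-1)^{m+1}\frac i{\Im\gamma}\,g^e(x,(0,0))+O(\eps\ln^2\eps)&&\text{for }x_2\le-1 .
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{km} and \eqref{lin}, $\Phi(k)=-im\pi\eps\Im\gamma+O(\eps^2\ln^2\eps)$, which is nonzero by \eqref{img}. So both parities have a unique solution. For the resonant one, \eqref{Phi} and \eqref{phi} give
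\begin{equation}\label{Q}
Q=\frac i{\Im\gamma}+O(\eps\ln^2\eps),\qquad v=\frac Q\eps\,\frac w{w'(1)},\qquad \varphi=\frac Q\alpha K^{-1}1+O(\eps).
\end{equation}
For the other one, $v$ is given by \eqref{nonres}. Hence its $Q$ is $O(\eps)$, and its $\varphi$ is $O(\eps)$ by \eqref{phi}. It remains to insert these values into $u(x)=u_+(x)+u_-(x)$ and $u(x_1,1-x_2)=u_+(x)-u_-(x)$.

Part (a) follows from \eqref{evan}, since $w_+'(1)=-k\sin(k/2)$ and $w_-'(1)=k\cos(k/2)$.

For (b), use $u_\pm(\eps X,1)=f+T^e\varphi$ and \eqref{Te}, together with $\bar\beta_e(k)=\bar\beta_e(m\pi)+O(\eps|\ln\eps|)$. The resonant parity has trace $1+U+O(\eps|\ln\eps|^3)$, and the other has trace $1+O(\eps|\ln\eps|)$.

For (c), let $x_2\ge2$. The series for $g^e$ and its $y_1$-derivative are then uniformly bounded, so $g^e(x,(\eps Y,1))=g^e(x,(0,1))+O(\eps)$ in $C^1[0,1]$ as a function of $Y$. Thus \eqref{out} gives $u_\pm-u^0=Q\,g^e(x,(0,1))+O(\eps)$ for each parity, and (c) follows from \eqref{Q}.
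\end{proof}

\begin{rmk}\label{rmk-compare}
Part (a) is the slit theorem of \cite{LZ}, with the condition $s\gg\eps$ made quantitative: the exponential term can be dropped once $s\ge\frac13\eps|\ln\eps|$. Part (b) corrects two constants in the aperture theorem as printed in the arXiv version of \cite{LZ}. There the factor $1/\pi$ multiplies the whole bracket, although the lemma from which that theorem is derived attaches it to $\ln\eps$ alone. Also, $h$ is not divided by $\alpha$ there. The division is needed because the density in \eqref{phi} has integral $Q$, while $K^{-1}1$ has integral $\alpha$.
\end{rmk}

\begin{rmk}
The remainders in (b) are also uniform in $X$. This can be seen from \v{S}ne\u{\i}berg's theorem \cite{Sn}, which is used nowhere else: for an operator bounded between two complex interpolation scales of Banach spaces, the interior parameters at which it is invertible form an open set. For $|\sigma|\le1/4$, the bounds \eqref{mult} hold from $\tilde H^{\sigma-1/2}(0,1)$ to $H^{\sigma+1/2}(0,1)$, with the same proof. Hence $K$ is invertible between these spaces for some $\sigma>0$, and still $\|K_\eps-K\|\le C\eps/\eta$. The proofs of \eqref{phi} and (b) then apply unchanged in these spaces, and $H^{\sigma+1/2}(0,1)$ embeds in $C[0,1]$.
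\end{rmk}

\section{Field enhancement near Rayleigh anomaly}\label{sec-ray}

Proposition \ref{prop-robin} requires only that $\eps/\eta$ be small, so it also covers frequencies that approach a cut-off. As in \cite{LZ}, we evaluate the field at $k=m\pi$, and we let $\kappa$ or $d$ vary with $\eps$.

\begin{prop}\label{prop-ray}
Let $0<\tau<1$ and $|\kappa_l|<k=m\pi\le M$. Suppose that $\min_n\big|k-|\kappa_n|\big|\asymp\eps^{2\tau}$. Then $|\gamma(k)|\asymp\eps^{-\tau}$. For small $\eps$ the scattering problem has a unique solution, and in the part $s\ge\eps$ of the slit,
\[
u(x)=-\frac{1+O(\eps^\tau|\ln\eps|)}{\eps\,\gamma(k)}\,\frac{w(x_2)}{w'(1)}+O(1),
\]
where $w=w_+$ for odd $m$ and $w=w_-$ for even $m$. The amplitude is thus of exact order $\eps^{\tau-1}$.
\end{prop}

\begin{proof}
Here $\eta\asymp\eps^\tau$, so $\eps/\eta\to0$. By \eqref{gamma}, $\gamma=-\frac id\sum_{|\zeta_n|<1}\zeta_n^{-1}+O(1)$. Each of the boundedly many terms $-i/\zeta_n$ lies on the negative real or the negative imaginary axis. They cannot cancel, and so $|\gamma|\asymp1/\eta$. By \eqref{Z}, $Z=\gamma\,(1+O(\eps^\tau|\ln\eps|))$.

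For the resonant parity $w(1)=0$, so \eqref{robin} gives $Q=-F/Z$ and $v=Qw/(\eps w'(1))$. For the other parity $w'(1)=0$, so $Q=0$ and $v=O(1)$. Both densities are bounded by \eqref{phi}, and the result follows from \eqref{evan}.
\end{proof}

If only one order $n$ is close to its cut-off, and $kd=|\kappa_n|d+C_0\eps^{2\tau}$ with $C_0\ne0$, then $\gamma\sim-i\eps^{-\tau}/\sqrt{2C_0kd}$. The square root is imaginary when $C_0<0$. This recovers the leading coefficients found in \cite[Section 5]{LZ} on both sides of the cut-off.

\end{document}
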